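\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Ve}{\mathcal{V}}
\newcommand{\PL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\lin}{\operatorname{span}}

\title{Reflexive $d$-polytopes with Picard number close to $2d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the reflexive $d$-polytopes with Picard number $2d-1$, without assuming them terminal or simplicial. All of them are simplicial, which fails for Picard number $2d-2$. We also prove that every reflexive $d$-polytope with Picard number $2d-k$ splits into hexagons and a polytope of dimension $O(k)$.
\end{abstract}

\section{Introduction}

Let $N\cong\Z^d$ be a lattice with dual $M$, and let $N_\R$, $M_\R$ be the associated real vector spaces. A lattice polytope $P\subset N_\R$ with $0$ in its interior is \emph{reflexive} if $P^*=\{u\in M_\R\mid u\le 1\text{ on }P\}$ is a lattice polytope \cite{batyrev}. Its \emph{Picard number} $\rho(P)$ is that of the Gorenstein toric Fano variety given by its face fan. Writing $\Ve(P)$ for the vertex set, we have $\rho(P)\le|\Ve(P)|-d$, with equality exactly when $P$ is simplicial.

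We say that $P$ \emph{splits} into $P_1$ and $P_2$ if $N=N_1\oplus N_2$ and $P=\conv(P_1\cup P_2)$ with $P_i\subset (N_i)_\R$. The Picard numbers then add. The hexagon $V_2=\conv\{\pm e_1,\pm e_2,\pm(e_1-e_2)\}$ has Picard number $4$.

For simplicial $P$, Casagrande \cite{cas06} proved $\rho(P)\le 2d$, with equality only if $P$ splits into copies of $V_2$. \O bro \cite{obro} classified the terminal simplicial reflexive polytopes with $3d-1$ vertices, that is, with $\rho=2d-1$. Nill and \O bro \cite{no} removed terminality. Assarf, Joswig and Paffenholz \cite{ajp} treated $\rho=2d-2$ in the terminal simplicial case. They conjectured that a smooth Fano polytope with $\rho=2d-k$ splits into copies of $V_2$ and a polytope of dimension at most $3k$. Assarf and Nill \cite{an} proved this with $15k^2+37k+1$ in place of $3k$.

All of these results need simpliciality. Recently He and Nill (\cite{hn} theorem 1.1) showed that every reflexive polytope has $\rho\le 2d$, with equality only for sums of copies of $V_2$. We treat the values below $2d$ in the same generality.

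\begin{thm}\label{main1}
Let $P$ be a reflexive $d$-polytope with $d\ge3$ and $\rho(P)=2d-1$. Then $P$ is simplicial.

Consequently, if $d$ is even, $P$ splits into copies of $V_2$ and one of the three reflexive pentagons. If $d$ is odd, $P$ splits into copies of $V_2$ and one of
\[
Q_3=\conv(V_2\cup\{e_3,-e_3\}),\qquad Q_3'=\conv(V_2\cup\{e_3,e_1-e_3\}).
\]
\end{thm}

The list is that of \cite{no} theorem 1.2, for simplicial reflexive polytopes with $3d-1$ vertices. What we prove is the first assertion. In particular, the theorem of \cite{obro}, stated for the Picard number, is true without simpliciality.

The value $2d-1$ cannot be lowered. Consider
\begin{gather*}
\conv\{\pm e_1,\pm e_2,\pm e_3,\ e_1+e_3,\ e_2+e_3,\ e_1+e_2+e_3\},\\
\conv(V_2\cup\{\pm e_3,\ e_4,\ e_3+e_4,\ e_1-e_4\}).
\end{gather*}
These reflexive polytopes have $9$ and $11$ vertices, and their non-simplex facets impose two relations and one relation respectively. So both have $\rho=2d-2$. Adding copies of $V_2$ gives non-simplicial examples for every $d\ge3$.

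\begin{thm}\label{main2}
There is an absolute constant $C$ such that every reflexive $d$-polytope with Picard number $2d-k$ splits into copies of $V_2$ and a reflexive polytope of dimension at most $Ck$.
\end{thm}

So for each $k$ there are only finitely many Gorenstein toric Fano varieties with $\rho=2\dim-k$, up to factors that are del Pezzo surfaces of degree $6$. The linear order is best possible, since the sum of $k$ copies of $Q_3'$ forces $C\ge3$. We do not determine the best constant, and our proof gives a large one. The natural guess is $C=3$, which theorem \ref{main1} confirms for $k=1$.

Our starting point is the method of \cite{hn}, where the special facets of \cite{obro} are replaced by pairs of a facet and a numerical basis. We add a study of the faces of $P^*$ around such a facet. For theorem \ref{main2} we also give a small weight to certain vertices outside the basis.

Section \ref{notation} fixes notation and section \ref{special} introduces special pairs. Section \ref{faces} contains lemmas on faces of $P^*$ and on hexagons. The theorems are proved in section \ref{proofs}.

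\section{Notation and basic results}\label{notation}

\emph{From now on $P$ is a reflexive $d$-polytope, $d\ge2$, and $\rho(P)=2d-k$.}

For a facet $F$, let $u_F\in M$ be the functional equal to $1$ on $F$. Put $H(F,i)=\{x\in N\mid u_F(x)=i\}$ and $\ell_F=1-u_F$.

\subsection{Numerical bases and walls}

Let $\PL$ be the space of functions $\varphi:N_\R\to\R$ that agree on each $\cone(F)$ with a linear function $\varphi_F$. Then $\dim\PL=d+\rho(P)$, see \cite{eik}. Evaluation at a vertex $x$ is an element $[x]\in\PL^*$, and these elements span $\PL^*$. A set of vertices is \emph{numerically independent}, or a \emph{numerical basis} \cite{fujita}, if its classes are linearly independent, or a basis. A linear relation among vertices of one facet also holds for their classes.

Define $[x]_F(\varphi)=\varphi(x)-\varphi_F(x)$. This is an element of the $\rho(P)$-dimensional space $(\PL/M_\R)^*$. A set $T$ of vertices is \emph{$F$-independent} if the $[x]_F$, $x\in T$, are linearly independent. If $E\subset\Ve(F)$ is a basis of $N_\R$ and $T\cap F=\emptyset$, this says that $E\cup T$ is numerically independent.

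A \emph{wall} of $F$ is a primitive inner normal $g\in M$ of a facet of $\cone(F)$. Let $F^g$ be the neighboring facet across $\ker g$. The equation $\varphi_{F^g}=\varphi_F-[g](\varphi)\,g$ defines a non-zero class $[g]$, and
\begin{equation}\label{cross}
[x]_{F^g}=[x]_F+g(x)[g],\qquad u_{F^g}=u_F-n_g\,g
\end{equation}
for a positive integer $n_g$. The walls correspond to the edges of $P^*$ at $u_F$. Two walls $g,g'$ are \emph{adjacent} if their edges lie in a $2$-face. Equivalently, $\cone(F)\cap\ker g\cap\ker g'$ has dimension $d-2$.

\begin{lem}[compare \cite{nill} lemma 5.5]\label{near}
Let $y\in H(F,0)$ be a vertex and $g$ a wall of $F$ with $g(y)<0$. Then $g(y)=-1$, $n_g=1$, $y\in F^g$ and $[g]=[y]_F$. If $b\in H(F,-1)$ is a vertex and $\{y,b\}$ is $F$-independent, then $g(b)\ge-1$.
\end{lem}
\begin{proof}
Use (\ref{cross}) and $u_{F^g}\le1$ on $P$. If $g(b)\le-2$, then $b\in F^g$ and $[b]_F=2[g]$.
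\end{proof}

An \emph{antipodal pair} is a pair of vertices $\pm y$.

\begin{lem}\label{nearset}
Let $T\subset H(F,0)$ be an $F$-independent set of vertices. Then every wall is negative on at most one element of $T$. If $T$ lies in a subspace of dimension $t$ and contains $c$ antipodal pairs, then these pairs span a space of dimension $c$, and $2|T|\le 3t+c\le4t$.
\end{lem}
\begin{proof}
The first claim follows from lemma \ref{near}. Write a linear relation in $T$ as an equality of two positive combinations with disjoint supports. Each wall is non-negative on one of the two sides. So the common value lies in $\cone(F)\cap\ker u_F=\{0\}$.

Hence minimal relations have coefficients of one sign. Two minimal relations with different supports have disjoint supports, since eliminating a common element and taking the positive part would give a smaller relation. Those of size two are the antipodal pairs. If there are $c'$ others, then $|T|\le t+c+c'$ and $2c+3c'\le|T|$. The claims follow.
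\end{proof}

\begin{lem}\label{four}
A numerically independent set $T$ contained in a subspace of dimension $t$ has at most $4t$ elements.
\end{lem}
\begin{proof}
Choose $F$ with $u_F(\sum_{x\in T}x)\ge0$. Since $|T\cap F|\le t$, at most $t$ elements of $T$ have $u_F<0$. The difference $[x]-[x]_F$ is linear in $x$, so $T$ has an $F$-independent subset of size at least $|T|-t$. This subset misses $F$, and at most $2t$ of its elements lie in $H(F,0)$.
\end{proof}

\subsection{Positively spanning sets}

We use Steinitz's theorem: a set that positively spans a space of dimension $t$ has a subset of size at most $2t$ that does so too. The first step of the next proof is known from the diagrams of positive bases \cite{shephard}.

\begin{lem}\label{posbasis}
Let $X$ be a minimal positively spanning set of a real vector space, and let $U$ be a subspace. Let $X_0,\dots,X_p\subset X$ be disjoint, with $X_0\subset U$. Suppose that for $j\ge1$ the set $X_j$ is non-empty and that there is a vector $v_j$ with $x\equiv\alpha_xv_j\pmod U$, $\alpha_x>0$, for all $x\in X_j$. Then
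\[
n:=|X_0|+\sum_{j\ge1}(|X_j|-1)\le2\dim U.
\]
\end{lem}
\begin{proof}
Let $R$ be the space of relations $\sum\lambda_xx=0$. It contains a strictly positive relation, so the non-negative relations form a pointed cone of full dimension. On each facet of this cone at least two coordinates vanish. Indeed, if only $\lambda_x$ vanished, then $\cone(X\setminus\{x\})$ would be a subspace containing $-x$, against minimality. We get disjoint pairs $\{x,x'\}$ such that $\lambda_{x'}$ is a positive multiple of $\lambda_x$ on $R$, and such that these $\lambda_x$ span $R^*$.

Let $R'\subset R$ consist of the relations supported on $\bigcup X_j$ with $\sum_{x\in X_j}\alpha_x\lambda_x=0$ for all $j\ge1$. Then $q:=\dim R'\ge n-\dim U$. Choose $q$ of the pairs whose coordinates form a basis of $R'^*$. They lie in $\bigcup X_j$. Their union contains no $X_j$ with $j\ge1$, as the equation for $X_j$ would be a dependence in this basis. So $n\ge2q\ge2(n-\dim U)$.
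\end{proof}

\section{Special pairs}\label{special}

\emph{In this section $X$ is a fixed set of vertices of $P$.}

For a numerical basis $B$ put $\beta=1$ on $B$, $\beta=\frac18$ on $X\setminus B$, and $\beta=0$ elsewhere. We call $(B,F)$ a \emph{special pair} if it minimizes
\[
\Psi(B,F)=\sum_x\beta(x)\ell_F(x)
\]
among all numerical bases and facets. For $X=\emptyset$ these pairs, the next lemma and the covers below come from \cite{hn}.

Put $w=\sum_{x\notin F}\beta(x)x$. For a wall $g$ of $F$ and $z\in\Ve(F)$ with $g(z)>0$, put
\[
s(g,z)=g(w)+g(z)+\tfrac18\sum_{x\in (X\cap F)\setminus\{z\}}g(x)\ \in\ \tfrac18\Z .
\]

\begin{lem}\label{exchange}
Let $(B,F)$ be special. Then $B\cap F$ is a basis of $N_\R$, and replacing it by any other basis contained in $\Ve(F)$ gives a special pair.

Moreover $s(g,z)\ge0$. If $s(g,z)=0$ and $B\cap F$ consists of $z$ and $d-1$ vertices in $\ker g$, then $(B,F^g)$ is special.
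\end{lem}
\begin{proof}
A vertex of $F$ outside $\lin(B\cap F)$ could be exchanged for an element of $B\setminus F$, which would decrease $\Psi$. Replacing $B\cap F$ changes neither $\Psi$ nor $w$. When $B\cap F$ has the stated form, $\Psi(B,F^g)-\Psi(B,F)=n_g\,s(g,z)$.
\end{proof}

A \emph{cover} of $F$ is an expression $u_F=\sum_{i=1}^m\mu_ig_i$ with $\mu_i>0$ and linearly independent walls $g_i$. Every wall $g$ occurs in a cover: move from $u_F$ in direction $-g$ to the boundary of the dual of $\cone(F)$, and apply Carath\'eodory's theorem there.

Given a special pair and a cover, we use the following notation.
\begin{itemize}
\item $\xi_i=\mu_ig_i$, and $W=\bigcap_i\ker g_i$, which has dimension $d-m$.
\item $F_i=\{z\in\Ve(F)\mid g_i(z)>0\}$ and $\theta_i=\min_{F_i}\xi_i\in(0,1]$.
\item $s_i=\min_{z\in F_i}s(g_i,z)$, and $e_i\in F_i$ attains this minimum.
\item $B_j=B\cap H(F,j)$, $B_-=\bigcup_{j<0}B_j$ and $r=|B_0\setminus W|$.
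\item $Y$ is the span of the antipodal pairs in $B_0\cap W$, and $c=\dim Y$.
\item $D=\sum_{x\in B}(\ell_F(x)-2)^++\frac18\sum_{x\in X\setminus B}(\ell_F(x)-1)^+$.
\end{itemize}
We say that $b\in B_{-1}$ \emph{hits} $i$ if $g_i(b)<0$.

We have $\rho(P)=|B_0|+|B_-|$ and $-u_F(w)=|B_-|+D$. Hence
\begin{equation}\label{identity}
k=(2d-m-|B_0|)+(m+u_F(w))+D.
\end{equation}
Some $g_i$ is negative on each element of $B_0\setminus W$. So lemma \ref{nearset} gives $r\le m$ and
\begin{equation}\label{first}
2d-m-|B_0|\ \ge\ (m-r)+\tfrac12(\dim W-c)\ \ge\ 0.
\end{equation}

Let $S$ be the span of all antipodal pairs of $P$.

\begin{lem}\label{estimate}
Suppose that $X$ is minimal among the sets of vertices positively spanning $N_\R/S$. For a special pair and a cover, put $A_0=\{i\mid\theta_i>\frac12\}$ and $t=d-|A_0|-c\ge0$. Then
\[
(m-r)+\tfrac14t+\sum_i\mu_is_i+D\le k.
\]
\end{lem}
\begin{proof}
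The sets $F_i$, $i\in A_0$, are disjoint because $\sum\xi_i=1$ on $F$. Say $p$ of them meet $X$. Apply lemma \ref{posbasis} in $N_\R/S$ to these $p$ intersections, with $X_0$ the rest of $X\cap F$ and $U$ the image of $\bigcap_{i\in A_0}\ker g_i$. Since $Y\subset S$, we have $\dim U\le t$. So $|X\cap F|-p\le2t$.

For these $p$ indices choose $z_i\in X\cap F_i$. For the others choose $z_i\in F_i$ with $\xi_i(z_i)=\theta_i$. Summing $\mu_is_i\le\mu_is(g_i,z_i)$ gives
\begin{align*}
\sum_i\mu_is_i&\le u_F(w)+\tfrac18|X\cap F|+\tfrac78p+(|A_0|-p)+\tfrac12(m-|A_0|)\\
&\le m+u_F(w)+\tfrac14t-\tfrac12(m-|A_0|).
\end{align*}
Now use (\ref{identity}), (\ref{first}) and $t=(m-|A_0|)+(\dim W-c)$.
\end{proof}

\section{Faces of the dual polytope}\label{faces}

If $u_G$ and $u_{G'}$ are joined by an edge of $P^*$, then $\varphi_G-\varphi_{G'}$ is parallel to that edge for every $\varphi\in\PL$. The lemmas of this section rest on this fact. The first one extends \cite{obro} lemma 5.

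\begin{lem}\label{twoface}
Let $g,g'$ be adjacent walls of $F$, both negative on a vertex $b\in H(F,-1)$. Suppose that some $e\in N$ has $g(e)=\pm1$ and $g'(e)=0$. Then $[g]$, $[g']$ and $[b]_F$ are linearly dependent.
\end{lem}
\begin{proof}
Write the vertices of the $2$-face as $u_F-pg-qg'/|g'(b)|$ with $p,q\ge0$. Evaluating at $e$ and $b$ shows $p,q\in\Z$ and $p+q\le2$. So the face is a triangle or a quadrilateral.

Going around its boundary gives two independent relations among the classes of its edges. In a triangle these classes are therefore proportional. In a quadrilateral they span at most a plane, and some vertex $u_G$ has $p+q=2$. Then $b\in G$, so $[b]_F$ lies in that plane by (\ref{cross}).
\end{proof}

\begin{lem}\label{cube}
Let $y_1,\dots,y_p\in H(F,0)$ be $F$-independent vertices, and let $g_1,\dots,g_p$ be walls with $g_i(y_j)=-\delta_{ij}$. Suppose that $\cone(F)\cap\bigcap\ker g_i$ has dimension $d-p$. Then for every $I\subset\{1,\dots,p\}$ there is a facet $F^I$ with
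\[
u_{F^I}=u_F-\sum_{i\in I}g_i,\qquad [x]_{F^I}=[x]_F+\sum_{i\in I}g_i(x)[y_i]_F.
\]
In particular $\sum_i\max(0,-g_i(x))\le\ell_F(x)$ for every vertex $x$.
\end{lem}
\begin{proof}
Let $\Phi$ be the $p$-dimensional face of $P^*$ dual to $F\cap\bigcap\ker g_i$. An edge of $\Phi$ at $u_F$ corresponds to a wall $g=\sum\gamma_ig_i$. As $\gamma_i=-g(y_i)$, exactly one $\gamma_i$ is positive. Since $g_i$ spans an extreme ray of the dual cone, $g=g_i$. So the vertices of $\Phi$ have the form $u_G=u_F-\sum q_ig_i$ with $q_i\ge0$, and $q_i=u_G(y_i)\in\{0,1\}$.

Take $\varphi\in\PL$ with $\varphi_F=0$. The values $\varphi(y_i)$ may be prescribed freely. Joining $u_F$ to $u_G$ by edges inside a coordinate face of $\Phi$ shows that $\varphi_G$ is a combination of the $g_i$ with $q_i=1$. Hence $\varphi_G=-\sum q_i\varphi(y_i)g_i$.

Edge directions are preserved for all these $\varphi$, so every edge of $\Phi$ changes only one coordinate. Every vertex has at least $p$ edges. So $\Phi$ is the whole cube, and the formulas follow.
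\end{proof}

\subsection{Hexagons}

A \emph{hexagon} of $P$ is a set of six vertices $\pm a,\pm b,\pm(a-b)$. For smooth polytopes, a bundle structure as in the next lemma appears in \cite{cas03}.

\begin{lem}\label{hex}
Let $H_1,\dots,H_h$ be hexagons of $P$ whose planes $L_j$ form a direct sum $L$, and whose $6h$ vertices are numerically independent. Suppose $\bar d=d-2h\ge1$, and let $\bar P$ be the image of $P$ in $N_\R/L$.
\begin{enumerate}
\item $\bar P$ is reflexive. The vertices of $P$ are those of the hexagons and exactly one above each vertex of $\bar P$.
\item Choose a facet $\bar G$ of $\bar P$ and an edge of each hexagon. Then some facet of $P$ contains these edges and the vertices above $\Ve(\bar G)$.
\item $P$ splits into copies of $V_2$ and a polytope of dimension at most $7\bar d$.
\end{enumerate}
\end{lem}
\begin{proof}
First consider one hexagon, with vertices $a_1,\dots,a_6$ in cyclic order. Let $v_i$ be the functional on its plane equal to $1$ on $a_i$ and $a_{i+1}$. Every $u_G$ restricts to $0$ or to some $v_i$.

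Suppose $u_G$ restricts to $0$. The restrictions of its neighbors positively span the dual plane. So they include the $v_i$, $i\in I$, where up to rotation $I=\{1,4\}$ or $I=\{1,3,5\}$. For $i\in I$ the corresponding wall vanishes on $a_i-a_{i+1}$, so $\varphi_G(a_i-a_{i+1})=\varphi(a_i)-\varphi(a_{i+1})$. Since $\sum_I(a_i-a_{i+1})=0$, we get $\sum_I([a_i]-[a_{i+1}])=0$, a contradiction.

Suppose an edge of $P^*$ joins vertices restricting to distinct non-adjacent $v_i,v_j$. Its wall vanishes on some $x\ne0$ in the plane. Expressing $x$ by $a_i,a_{i+1}$ and by $a_j,a_{j+1}$ gives a relation among four distinct classes, again a contradiction. Finally, an edge from $v_{i-1}$ to $v_i$ has class $[a_{i-1}]+[a_{i+1}]-[a_i]$ by lemma \ref{near}. So no edge moves in two of the hexagons at once.

Let $\Pi\subset L^*$ be the product of the dual hexagons. We have shown that the restriction $P^*\to\Pi$ sends vertices to vertices, and edges to edges or points. As $\Pi$ is simple, a face of $P^*$ with full-dimensional image maps onto $\Pi$. Therefore, for every $x\in N_\R$, the concave piecewise linear function
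\[
v\mapsto f_v(x)=\max\{u(x)\mid u\in P^*,\ u|_L=v\}
\]
is affine on $\Pi$. Write $f_v(x)=f_0(x)+v(\tau(x))$ with $\tau(x)\in L$. Then $\tau(x+l)=\tau(x)+l$ for $l\in L$.

If $x\in N$ and $v$ is a vertex of $\Pi$, then $f_v(x)\in\Z$. Comparing adjacent vertices shows that $\tau(x)$ lies in the lattice generated by the hexagons. So this lattice is $N\cap L$, and $f_0(x)\in\Z$. Since $f_0$ is the support function of $\bar P^*=P^*\cap L^\perp$, the polytope $\bar P$ is reflexive.

The function $f_0$ is the average of the convex functions $f_v$, $v\in\Ve(\Pi)$. So these functions, and $\tau$, are linear above each cone of the face fan of $\bar P$. Thus $\sigma(\bar x)=x-\tau(x)$ is an integral section, linear on each such cone, and $f_v(\sigma(\bar x))=f_0(x)$. It follows that $P^*$ is defined by $u|_L\in\Pi$ and $u(\sigma(\bar x))\le1$ for $\bar x\in\Ve(\bar P)$. This proves (1). For (2), take the facet whose normal agrees with $f_v$ above $\cone(\bar G)$, where $v$ corresponds to the chosen edges.

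For (3), take a numerical basis $\bar B$ of $\bar P$ and a facet $\bar G$ with $\sum_{\bar B}\ell_{\bar G}\le|\bar B|$. By \cite{hn}, $|\bar B|\le3\bar d$. Let $\sigma_0$ be the linear map agreeing with $\sigma$ on $\cone(\bar G)$, and write $\sigma=\sigma_0+\sum_j\sigma_j$ with $\sigma_j$ taking values in $L_j$. For $\bar x\in\Ve(\bar P)$, the facets in (2) give
\[
\ell_{\bar G}(\bar x)\ \ge\ \max_{v\in\Pi}\sum_jv(\sigma_j(\bar x))\ \ge\ |\{j\ge1\mid\sigma_j(\bar x)\ne0\}|.
\]
A non-zero $\sigma_j$ is non-zero somewhere on $\bar B$. So at most $3\bar d$ of the $\sigma_j$, $j\ge 1$, are non-zero. If $\sigma_j=0$, then $H_j$ splits off by (1), because $\sigma_0$ is an integral linear section.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of theorem \ref{main1}}

\emph{In this subsection $k=1$, $d\ge3$ and $X=\emptyset$.}

For every special pair and cover,
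\begin{equation}\label{middle}
m+u_F(w)=\sum_i(1-\theta_i)+\sum_i\mu_is_i .
\end{equation}
This is a non-negative integer, and it is at most $1$ by (\ref{identity}) and (\ref{first}). So there are two cases.

\medskip\noindent\textbf{Case 1. It is $0$ for all special pairs and all covers.}
Here we follow the equality argument of \cite{hn}. Every wall $g$ occurs in a cover, so $g(z)=-g(w)$ for all $z\in\Ve(F)$ with $g(z)>0$. Hence $w$ is determined by $F$.

Fix $g$ and $d-1$ linearly independent vertices of $F$ in $\ker g$. By lemma \ref{exchange}, each such $z$ gives a special pair with facet $F^g$. Different $z$ give different vectors $w$ for $F^g$. So $z$ is unique. Thus $F$ is a simplex, and all its neighbors belong to special pairs. By connectedness $P$ is simplicial.

\medskip\noindent\textbf{Case 2. It is $1$ for some special pair and cover.}
Then $D=0$ and $|B_0|=2d-m$. By (\ref{first}), $W=Y$ and $B_0\setminus W=\{y_1,\dots,y_m\}$, where $g_j(y_i)<0$ only for $j=i$.

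\emph{The map $\xi=(\xi_1,\dots,\xi_m)$ sends $F$ onto the standard simplex.} If $\xi(z)$ has support $T$ for a vertex $z$ of $F$, then $\sum_T\theta_i\le1$. By (\ref{middle}), either $|T|=1$, or $|T|=2$ and $T=\{i\mid\theta_i<1\}$. After renumbering, the only possible support of size two is $\{1,2\}$. Since $\xi(F\cap\ker g_i)$ spans a coordinate hyperplane for $i=1,2$, all unit vectors occur.

Hence a functional that vanishes on $W$ and is non-negative on $F$ is a non-negative combination of the $g_i$. In particular, the $g_i$ are the only walls vanishing on $W$. So every wall is negative on an element of $B_0$.

\emph{We have $W=0$.} Otherwise take $\pm y\in B_0\cap W$ and a cover containing a wall that does not vanish on $y$. Its size $m'$ is at most $m$ by (\ref{first}). At least two of its terms do not vanish on $y$, and we let $\psi$ be the sum of all such terms. Each other term is at most $1$ on $-w$, so
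\[
m-1=-u_F(w)\le m'-2-\psi(w).
\]
Thus $\psi(w)<0$. But $\psi\ge0$ on $B_0\setminus\{\pm y\}$. After changing the sign of $y$ if necessary, we find a wall $g$ and $b\in B_{-1}$ with $g(y)=g(b)=-1$.

The vector $b-y$ lies in $\ker g$ but not in $\cone(F)$. So some wall $g'$ adjacent to $g$ has $g'(b)<g'(y)$. The value $g'(y)=-1$ contradicts lemma \ref{near}. The value $g'(y)=0$ contradicts lemma \ref{twoface} with $e=y$, since $[g']$ is the class of another element of $B_0$. If $g'(y)=1$, then $g+g'$ vanishes on $W$ and is a non-negative combination of the $g_i$. This is impossible, because $g$ and $g'$ span a face of the dual cone containing no $g_i$. So $W=0$.

It follows that $m=d$, that $F$ is the simplex $\conv\{e_1,\dots,e_d\}$ with coordinates $\xi_i$, and that $|B_{-1}|=d-1$. Also $\mu_i=1/g_i(e_i)$.

\emph{The elements of $B_{-1}$.} If $b$ hits only $i$, then $u_F(b)=-1$ forces $\mu_i=1$ and $b=-e_i$. Suppose $b$ hits $i$ and $j$. Lemma \ref{twoface} gives $g_j(y_i)\ge1$ and $\mu_i\le\frac12$, and likewise with $i,j$ interchanged. The positive coordinates of $y_i$ add up to $\mu_i$. So $\mu_i=\mu_j$ and $y_i=-y_j=\mu_i(e_j-e_i)$. Then $b$ hits no third index, and $b=-\frac12(e_i+e_j)$.

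Thus no index is hit twice. Put $I=\{i\mid-e_i\in B\}$. Then either
\begin{itemize}
\item[(a)] $|I|=d-1$, or
\item[(b)] $|I|=d-2$, and $y_i=-y_j$ for the two indices $i,j\notin I$.
\end{itemize}

\emph{Finding hexagons.} For $j\in I$, draw an arrow $i\to j$ if $g_j(y_i)>0$. In that case $y_i=e_j-e_i$, so at most one arrow leaves $i$. The sum of the elements of $B$ has coordinates $\nu_j=\mu_js_j\ge0$, with $\sum\nu_j=1$. Exactly $1+\nu_j$ arrows enter $j\in I$.

Let $i\to j$ with $i,j\in I$, and suppose there is no arrow $j\to i$. We claim $\nu_i+\nu_j>0$. Write the vertices of the $2$-face of $g_i,g_j$ as $u_F-pg_i-qg_j$. Evaluating at $y_j$ and $-e_i$ shows $q\in\{0,1\}$ and $p\in\{0,1,2\}$. The face is not a triangle, as $y_i,y_j$ are $F$-independent. So it has a fourth vertex $u_G$, with $(p,q)=(1,1)$ or $(2,1)$.

For $(2,1)$, the facet $G$ contains $y_i,y_j,-e_i$ and is two steps from $F$. By (\ref{cross}) this contradicts their $F$-independence. For $(1,1)$, we have $B\cap G=\{y_j\}\cup\{e_l\mid l\ne i,j\}$, so $(B,G)$ is not special. Thus $\nu_i+\nu_j=\Psi(B,G)-\Psi(B,F)>0$.

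Remove from $I$ all $2$-cycles of arrows, and call the rest $I'$. At most one index in $I$ has $\nu_j>0$, so by the claim $I'$ contains no cycle. In (b), every element of $I'$ receives an arrow from $I'$, so $I'=\emptyset$. In (a), a non-empty $I'$ receives at most $|I'|-1$ arrows from itself and at most one from outside. So $\nu_j=0$ on $I'$, there are no arrows inside $I'$, and $|I'|=1$.

Each $2$-cycle gives a hexagon $\pm e_i,\pm e_j,\pm y_i$ in $B$. Hence lemma \ref{hex} applies with $\bar d\in\{1,2\}$.

\emph{Conclusion.} Unless $\bar P$ is a polygon with six vertices, we get $|\Ve(P)|\le3d-1=|B|$, and $P$ is simplicial. So suppose $\bar P\cong V_2$. Let $x_1,\dots,x_6$ be the vertices above it in cyclic order, and put $\eta_i=x_{i-1}+x_{i+1}-x_i\in L\cap N$.

If all $\eta_i$ vanish, then $P$ is a sum of hexagons and $k=0$. Otherwise at least two are non-zero, since $\eta_i+\eta_{i+1}=\eta_{i+3}+\eta_{i+4}$. If $\eta_i\ne0$, lemma \ref{hex}(2) gives a facet $G$ containing $x_{i-1}$, $x_i$ and an edge of each hexagon, with $u_G(\eta_i)\ge1$. Then $x_{i+1}\in G$. So $[x_{i-1}]+[x_{i+1}]-[x_i]$ is a combination of classes of vertices in $L$. Two such relations among the $3d$ vertices give $\rho(P)\le2d-2$, a contradiction.

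Theorem \ref{main1} is proved.

\subsection{Proof of theorem \ref{main2}}

Splitting off $V_2$ does not change $k$, and the case $k=0$ is in \cite{hn}. So it is enough to prove $d=O(k)$ under the following assumptions.

\emph{In this subsection $P$ has no summand $V_2$, $1\le k<d$ and $\kappa=\sqrt{kd}$. The set $X$ is as in lemma \ref{estimate}. All implied constants are absolute.}

Fix a volume form on $(\PL/M_\R)^*$. The \emph{volume} of a special pair is $|\det([b]_F)_{b\in B\setminus F}|$. It plays the role of the facet volume in \cite{obro}. Choose a special pair of maximal volume and, subject to this, with as many antipodal pairs in $B_0$ as possible. Fix a cover.

Let $A$ be the set of $i\in A_0$ for which some $y_i\in B_0$ has $g_i(y_i)<0$ and $g_j(y_i)\ge0$ for all other $j\le m$. This condition fails for at most $2(m-r)$ indices. For $J\subset A$ put
\[
K_J=\bigcap_{i\in J}\ker g_i,\qquad\Gamma_J=K_J\cap\cone(F).
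\]
By lemma \ref{estimate},
\begin{equation}\label{small}
\dim K_A/Y=(m-|A|)+(\dim W-c)=O(\kappa).
\end{equation}
A bounded number of times we will \emph{discard} $O(\kappa)$ indices from $A$. This preserves (\ref{small}).

For $i,j\in A$, draw an arrow $i\to j$ if $g_j(y_i)>0$. These arrows generalize the function $\phi$ of \cite{ajp}. Since $u_F(y_i)=0$,
\begin{equation}\label{mass}
\sum_{j:\,i\to j}\mu_jg_j(y_i)\le\mu_i.
\end{equation}
A subset of $A$ is \emph{separated} if it contains no arrow. A set in which every index has at most one outgoing arrow is a union of three separated sets.

\medskip\noindent\textbf{Step 1. If $J\subset A$ contains no cycle, then $\Gamma_J$ spans $K_J$.}

Extend the $e_i$, $i\in A$, by $O(\kappa)$ vertices of $F$ to a basis of $N_\R/Y$. Discard every $i$ for which $F_i$ contains an added vertex. Then $K_J=Y+\lin\Gamma_J$ for all $J\subset A$.

Suppose $\Gamma_I$ spans $K_I$. Call a wall $g$ \emph{transversal} to $I$ if it cuts out a facet of $\Gamma_I$. Such a wall is adjacent to every $g_i$, $i\in I$. Indeed, $\ker g$ meets each $F_j$, $j\in I$, because $g\ne g_j$. One such vertex for each $j\neq i$, together with the facet of $\Gamma_I$, spans a space of dimension $d-2$.

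Now let $I\subset J\subset A$, and suppose $\Gamma_J$ does not span $K_J$. Then some pair $\pm y\in B_0\cap W$ lies outside $\lin\Gamma_J$. Since $y\in K_J$, neither $y$ nor $-y$ lies in $\Gamma_I+\lin\Gamma_J$. So there are walls $g^\pm$, transversal to $I$ and vanishing on $\Gamma_J$, with $g^\pm(\pm y)=-1$. Their sum vanishes on $Y$ and on $\Gamma_J$, hence on $K_J$. Therefore
\begin{equation}\label{gamma}
0\ne g^++g^-=\sum_{i\in J}\gamma_ig_i,\qquad\gamma_i\ge0.
\end{equation}
This functional is non-negative on each $y_i$. So from every $i$ with $\gamma_i>0$ an arrow leads to some $j$ with $\gamma_j>0$, and the support of $\gamma$ contains a cycle.

Taking $I=\emptyset$ proves the claim. In particular, lemma \ref{cube} applies to every separated set.

\medskip\noindent\textbf{Step 2. We may assume $s_i=0$, $g_i(e_i)=1$ and $\mu_i>\frac12$ for all $i\in A$.}

Put $\delta=\sqrt{k/d}$ and $A'=\{i\in A\mid\mu_i\le\delta\}$. By (\ref{mass}), for each $q\ge0$ the indices with $\delta2^{-q-1}<\mu_i\le\delta2^{-q}$ form three separated sets. Lemma \ref{cube} and summation over $q$ give $-\sum_{i\in A'}\xi_i(x)\le6\delta\,\ell_F(x)$ for every vertex $x$.

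The function $\Psi(B,\cdot)$ extends to an affine function on $P^*$ with value $\sum\beta(x)\le4d$ at the origin. So $\Psi(B,F)\le4d$. As $-\xi_i(w)\ge\theta_i-\mu_is_i$, we get
\[
\tfrac12|A'|-k\le-\sum_{i\in A'}\xi_i(w)\le24\delta d=24\kappa.
\]
Discard $A'$. By lemma \ref{estimate}, at most $8k/\delta=8\kappa$ of the other indices have $s_i\ne0$. Discard these too.

For a remaining $i$, lemma \ref{exchange} gives a special pair with facet $F^{g_i}$, in which $e_i$ replaces $y_i$ outside the facet. By (\ref{cross}) the volume is multiplied by $g_i(e_i)$. So $g_i(e_i)=1$, and $\frac12<\mu_i\le1$.

By (\ref{mass}), every index now has at most one outgoing arrow. Fix a partition of $A$ into three separated sets, called \emph{colors}.

\medskip\noindent\textbf{Step 3. We may assume the following for all $i\in A$.}
\begin{itemize}
\item[(i)] $g_i(x)=0$ if $x\in B$ and $\ell_F(x)\ge3$, or if $x\in X\setminus B$ and $\ell_F(x)\ge2$.
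\item[(ii)] $g_i(x)\le0$ if $x\in B_{-1}$, or if $x\in X\setminus B$ and $\ell_F(x)=1$.
\item[(iii)] Each $x\in B_0$ has $g_j(x)>0$ for at most one $j\in A$.
\item[(iv)] If an arrow enters $i$, then some $b\in B_{-1}$ hits $i$.
\end{itemize}

Let $J$ be a color. By step 1 we can let $B\cap F$ consist of the $e_i$, $i\in J$, and vertices in $K_J$. For $I\subset J$ we then have $\Psi(B,F^I)-\Psi(B,F)=\sum_Is_i=0$. So $(B,F^I)$ is special, and it has $D\le k$ by lemma \ref{estimate}.

Choose $I\subset J$ uniformly at random. For $x\in(B\cup X)\setminus F$, put $q_x=2$ if $x\in B$ and $q_x=1$ otherwise. Let $n_x$ count the $i\in J$ with $g_i(x)\ne0$. Call $x$ bad if $\ell_{F^I}(x)>q_x$ for some $I$.

For bad $x$, the expectation of $(\ell_{F^I}(x)-q_x)^+$ is at least $2^{-10}n_x$. For $n_x\le7$ this holds because the maximum is attained with probability at least $2^{-7}$. For $n_x\ge8$ it holds because $\ell_{F^I}(x)$ is non-negative for all $I$, and so has mean at least $n_x/2$. Therefore $\sum_{x\text{ bad}}n_x=O(k)$.

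For each color $J$, discard all $i\in J$ for which $g_i$ is non-zero on a bad element. This gives (i) and (ii). It also leaves at most three $g_j$ positive on any element of $B_0$. Only $O(\kappa)$ elements of $B_0\setminus W$ are not among the $y_i$ that survived step 2. Discarding the indices positive on these gives (iii).

Suppose an arrow enters $i$ and nothing hits $i$. Then $\sum_{b\in B\setminus F}g_i(b)\ge0$, while $s_i=0$ gives $g_i(w)\le-1$. So at least eight $x\in (X\setminus B)\cap H(F,0)$ have $g_i(x)=-1$. By (ii) and lemma \ref{near}, they satisfy $x\equiv-e_i\pmod{K_A}$. Lemma \ref{posbasis} in $N_\R/S$ and (\ref{small}) show that there are $O(\kappa)$ such $i$. Discarding them gives (iv).

\medskip\noindent\textbf{Step 4. $\Gamma_A$ spans $K_A$, and each $b\in B_{-1}$ hits at most one index of $A$.}

Suppose $\Gamma_A$ does not span $K_A$. Let $I$ be $A$ with one index removed from each cycle, and consider (\ref{gamma}) for $J=A$. Some $i\in I$ on a cycle has $\gamma_i>0$. By (iv) some $b$ hits $i$, and by (ii) $g^++g^-$ is negative on $b$. Say $g^+(b)<0$. The walls $g^+$ and $g_i$ are adjacent. Lemma \ref{twoface} with $e=y$ then contradicts the $F$-independence of $y,y_i,b$.

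So $\Gamma_J$ spans $K_J$ for all $J\subset A$, and any two $g_i,g_j$ with $i,j\in A$ are adjacent. Lemma \ref{twoface} with $e=e_i$ shows that no $b$ hits both. Thus
\begin{equation}\label{hitter}
b\text{ hits }i\in A\quad\Longrightarrow\quad b+e_i\in K_A\cap\ker u_F.
\end{equation}
From now on we let $B\cap F$ consist of the $e_i$, $i\in A$, and vertices in $K_A$.

\medskip\noindent\textbf{Step 5. $\dim K_A=O(\kappa)$.}

By (\ref{small}) we must bound $c$. Let $\pm v_1,\dots,\pm v_c$ be the antipodal pairs in $B_0\cap W$. Choose a generic point $z$ in the interior of $\cone(F)$. Let $f_l^\pm$ be the wall through which the ray from $z$ in direction $\pm v_l$ leaves the cone. Put $\psi_l=f_l^++f_l^-$. It vanishes on $Y$. It does not vanish on $K_A$, for otherwise $f_l^+$ would vanish on $\Gamma_A$, and hence on $v_l$.

Each wall is non-zero on at most one $v_l$. So for any signs $\epsilon_l$, the point $z+\sum_lf_l^{\epsilon_l}(z)\,\epsilon_lv_l$ lies in $\cone(F)$, and exactly the walls $f_l^{\epsilon_l}$ vanish on it. Hence lemma \ref{cube} applies to these walls. It gives
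\begin{equation}\label{closer}
|\{l\mid\psi_l(x)<0\}|\le\ell_F(x)\qquad\text{for all }x\in\Ve(P).
\end{equation}

Let $Z$ be the union of $X$ and all antipodal pairs of $P$. It positively spans $N_\R$. The \emph{degree} of $x\in Z$ is the number of $i\in A$ with $g_i(x)\ne0$. If $x$ or $-x$ lies in $F$, the degree is at most $1$. By steps 3 and 4, the same is true if $x\in X$ and $u_F(x)<0$.

Let $x\in Z\cap H(F,0)$. At most one $g_i$, $i\in A$, is negative on $x$, by lemma \ref{near}. At most one is positive, by (ii) and (iii), or by lemma \ref{near} applied to $-x$. So the degree is at most $2$. If it equals $2$, then $[x]_F=[y_i]_F$ for some $i$, and therefore $\psi_l(x)\ge0$ for all $l$.

Every vector of $K_A$ is a non-negative combination of $Z$. So it is a sum of combinations of this kind that lie in $K_A$ and have minimal support. Such a minimal support contains at most two elements of degree below $2$. This is clear if it is a single element. Otherwise its $p$ elements have positive degree and rank $p-1$ modulo $K_A$. They involve at least $p-1$ of the $g_i$, each at least twice, so their degrees add up to at least $2p-2$.

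Choose at most $2\dim K_A/Y$ of these combinations that positively span $K_A/Y$. Let $Z_0$ be the set of elements of degree below $2$ in their supports. Then $|Z_0|=O(\kappa)$, and every $\psi_l$ is negative on some element of $Z_0$. Members of antipodal pairs have $\ell_F\le2$. So (\ref{closer}) gives
\[
c\le\sum_{x\in Z_0}\ell_F(x)\le2|Z_0|+8D=O(\kappa).
\]

Call $i\in A$ \emph{paired} if $-y_i\in B$.

\medskip\noindent\textbf{Step 6. Only $O(\kappa)$ elements hit unpaired indices.}

Let $J$ be the set of unpaired indices of one color that are hit, and let $T$ be the set of elements hitting them. Then $|J|\le|T|$ by step 4. As in step 3, the pair $(B,F^J)$ is special. By lemma \ref{cube} it has the same volume as $(B,F)$.

The $g_i$, $i\in J$, vanish on all antipodal pairs in $B_0$, so these pairs lie in $H(F^J,0)$. The set $T'=T\cup\{e_i\mid i\in J\}$ also lies in $B\cap H(F^J,0)$, and it is disjoint from $B_0$. By our choice of $(B,F)$, it contains no antipodal pair.

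By (\ref{hitter}), $T'$ lies in a space of dimension $|J|+\dim K_A$. Lemma \ref{nearset} gives $2(|T|+|J|)\le3(|J|+\dim K_A)$. So $|T|\le3\dim K_A=O(\kappa)$.

\medskip\noindent\textbf{Step 7. All but $O(\kappa)$ paired indices belong to hexagons.}

Discard the $O(\kappa)$ paired $i$ for which $-y_i$ is not a $y_j$ with $j\in A$. The other paired indices form pairs $\{i,j\}$ with $y_j=-y_i$. By (iv), both $i$ and $j$ are hit. Let $U_{ij}$ be the span of $[y_i]_F$, $[y_j]_F$ and the $[b]_F$ for all $b$ hitting $i$ or $j$. For different pairs, these spaces are spanned by disjoint parts of a basis.

Every non-zero vector of $K_A\cap\ker u_F$ lies outside $\Gamma_A$. By Steinitz's theorem there is a set $\mathcal G$ of $O(\kappa)$ walls transversal to $A$ such that, for each such vector, some $g\in\mathcal G$ is negative on it. Each $[g]$ lies in at most one $U_{ij}$. So for all but $O(\kappa)$ pairs, $U_{ij}$ contains no $[g]$ with $g\in\mathcal G$.

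Take such a pair, and let $g\in\mathcal G$. Then $g(y_i)=0$ by lemma \ref{near}. If $b$ hits $i$, then $g(b)\ge0$, by lemma \ref{twoface} applied to $g_i$, $g$ and $e=y_i$. Also $g(e_i)\ge0$. By (\ref{hitter}) and the choice of $\mathcal G$, we get $b=-e_i$, and so $g(e_i)=0$. The same holds for $j$.

Finally, $y_i+e_i-e_j$ lies in $K_A\cap\ker u_F$, and all $g\in\mathcal G$ vanish on it. So $y_i=e_j-e_i$. Thus $\pm e_i,\pm e_j,\pm y_i$ is a hexagon contained in $B$. Discard the exceptional pairs, and let $h$ be the number of pairs left.

\medskip\noindent\textbf{Conclusion.}
Every element of $B_-$ lies in $K_A$, or hits an unpaired index, or is one of the $2h$ vertices $-e_i$ in the hexagons. By lemma \ref{four} and steps 5 and 6, $|B_-|\le2h+O(\kappa)$. On the other hand, $|B_-|\ge m-k$ by (\ref{first}), and $d-m\le\dim K_A$. Hence $\bar d=d-2h=O(\kappa)$.

The planes of the hexagons are spanned by disjoint pairs of the $e_i$, and $\bar d\ge1$ because $6h\le|B|<3d$. As $P$ has no summand $V_2$, lemma \ref{hex}(3) gives $d\le7\bar d=O(\sqrt{kd})$. So $d=O(k)$, and theorem \ref{main2} is proved.

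\end{document}
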